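\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pa}[2]{\varepsilon_{#2}(#1)}

\title[Sehgal's Problem for small primes]{A short proof of a theorem of Margolis and del R\'io on Sehgal's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a nilpotent normal subgroup of a finite group $G$ and let $u$ be a torsion unit of $\Z G$ with trivial image in $\Z(G/N)$. Suppose that exactly two Sylow subgroups of $N$ are non-cyclic, one of them being $C_p\times C_p$ with $p\le 5$. Margolis and del R\'io proved that $u$ is then conjugate in $\Q G$ to a group element. We give a short proof of their theorem. Like theirs, it starts from the Cliff--Weiss inequalities, but it replaces the enumeration of subgroups of $\GL(2,5)$ and the resulting systems of integer inequalities by one estimate of a sum of squares.
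\end{abstract}

\maketitle

\section{Introduction}

For several decades the study of torsion units in integral group rings was guided by the following statement.

\medskip
\textbf{Zassenhaus Conjecture:} For a finite group $G$, every torsion unit of $\Z G$ is rationally conjugate, that is, conjugate by a unit of $\Q G$, to an element of $\pm G$.
\medskip

It is true for nilpotent groups \cite{Weiss} and for cyclic-by-abelian groups \cite{CMR}, while Eisele and Margolis found metabelian groups for which it fails \cite{EM}. Their examples also answer a more restricted question in the negative. For a normal subgroup $N$ of $G$, write $\V(\Z G,N)$ for the group of units of $\Z G$ whose image in $\Z(G/N)$ is $1$.

\medskip
\textbf{Sehgal's Problem:} \cite[Problem~35]{Sehgal} If $N$ is nilpotent, must each torsion element of $\V(\Z G,N)$ be rationally conjugate to an element of $G$?
\medskip

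It remains to decide for which nilpotent groups $N$ the answer is affirmative in all finite groups $G$ containing $N$ as a normal subgroup. Work of Hertweck and of Cliff and Weiss implies that this is so when at most one Sylow subgroup of $N$ is non-cyclic, see \cite{MRCW}. For two non-cyclic Sylow subgroups, Margolis and del R\'io proved the following \cite[Theorem~1.1]{MRAlg}.

\begin{theorem}\label{Main}
Let $G$ be a finite group and $N$ a nilpotent normal subgroup of $G$. Suppose that exactly two Sylow subgroups of $N$ are non-cyclic, and that one of the two is isomorphic to $C_p\times C_p$ with $p\in\{2,3,5\}$. Then every torsion element of $\V(\Z G,N)$ is rationally conjugate to an element of $G$.
\end{theorem}

The proof in \cite{MRAlg}, which is the only one we know of, reduces the theorem to a statement about the output of an algorithm. For $p=5$ it then lists seven conjugacy classes of subgroups of $\GL(2,5)$, computes their orbits, and arrives at four systems of linear inequalities to be solved in integers.

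The proof given here needs none of these computations. In Section~\ref{SecReduction} we attach to a unit a function on the plane $\F_p^2$ whose sums along lines are non-negative. In Section~\ref{SecSmall} we consider an orbit on which this function is negative, and show that the scalars preserving it form a non-trivial proper subgroup of $\F_p^\times$. For $p\le5$ this leaves only $\{\pm1\}\le\F_5^\times$, which is excluded by a sum of squares.

We quote three general facts on torsion units, stated in Proposition~\ref{Facts}. They hold for all primes, and \cite{MRAlg} also takes them from earlier papers. A fourth fact used there, a lower bound for partial augmentations \cite[Lemma~5.1]{MRCW}, is not needed.

We use no result of \cite{MRAlg}, but we keep some of its ideas. Our reduction is a condensed form of the one in \cite[Theorem~2.4 and Proposition~2.7]{MRAlg}, and parts (1) and (2) of Lemma~\ref{NegativeOrbit} are versions of \cite[Lemma~3.1]{MRAlg}. The new steps are Lemma~\ref{NegativeOrbit}(3) and the proof of Proposition~\ref{Positive}. The counting identities we use are the standard inversion and Plancherel formulas for the finite Radon transform, cf.\ \cite{Bolker}. A related tool, Gauss sums, is used in \cite[Section~7]{EM} for the opposite purpose of producing counterexamples for large primes.

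\section{The reduction}\label{SecReduction}

\subsection{Notation and preliminaries}

For a prime $r$, the $r$-part of a group element $g$ is denoted by $g_r$. The Sylow $r$-subgroup and the Hall $r'$-subgroup of a finite nilpotent group $N$ are denoted by $N_r$ and $N_{r'}$. Group actions are written exponentially, so $x^H$ is the orbit of $x$ under $H$. The \emph{partial augmentation} $\pa{u}{g}$ of $u\in\Z G$ is the sum of the coefficients of $u$ over the conjugacy class $g^G$. For $u\in\V(\Z G,N)$ these integers, taken once for each class, add up to $1$.

In the next proposition, (1) is due to Hertweck; see \cite[Theorem~2.1]{MRCW}, which rests on \cite{Hertweck,MargolisHertweck}. Statement (2) is \cite[Proposition~3.1 and Theorem~3.3]{MRPAP} and refines a criterion from \cite{MRSW}. Statement (3) gives the Cliff--Weiss inequalities \cite[Proposition~1.1]{MRCW}, which derive from \cite{CW}.

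\begin{proposition}\label{Facts}
Let $N$ be a nilpotent normal subgroup of a finite group $G$ and let $u\in\V(\Z G,N)$ have finite order.
\begin{enumerate}[\rm(1)]
\item All $g\in G$ with $\pa{u}{g}\neq0$ lie in $N$, and for each prime $r$ their $r$-parts lie in a single conjugacy class of $G$.
\item If $\pa{u}{g}\ge0$ for all $g\in G$, then $u$ is rationally conjugate to an element of $G$.
\item Let $q$ be a prime with $N_{q'}$ abelian and let $K\le N_{q'}$ with $N_{q'}/K$ cyclic. Then
\[
\sum_{g\in nK}|\Cen_G(g)|\,\pa{u}{g}\ge0\qquad\text{for all }n\in N.
\]
\end{enumerate}
\end{proposition}

Let $A\cong C_p\times C_p$. A \emph{line} in $A$ is a coset of a subgroup of order $p$. For a function $f\colon A\to\Q$ and a subset $X\subseteq A$ we write
\[
f(X)=\sum_{x\in X}f(x).
\]

\begin{definition}
Let $H\le\Aut(A)$. A function $f\colon A\to\Q$ is \emph{$H$-admissible} if
\begin{enumerate}[(I)]
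\item for every $H$-orbit $X$, the function $f$ is constant on $X$ and $f(X)\in\Z$;
\item $f(L)\ge0$ for every line $L$;
\item $f(A)\le1$;
\item $f$ vanishes at the identity element of $A$.
\end{enumerate}
\end{definition}

\subsection{From units to admissible functions}

\begin{lemma}\label{Reduction}
Let $N$ be a nilpotent normal subgroup of a finite group $G$ and let $p\ne q$ be primes such that $A=N_p\cong C_p\times C_p$ and $N_r$ is cyclic for all primes $r\neq p,q$. Suppose that a torsion element $u$ of $\V(\Z G,N)$ is not rationally conjugate to an element of $G$. Then, for some $H\le\Aut(A)$, there is an $H$-admissible function on $A$ with a negative value.
\end{lemma}

\begin{proof}
For $m\in N_{p'}$ let $H_m\le\Aut(A)$ be the group induced by conjugation with $\Cen_G(m)$. Conjugation in $G$ preserves both factors of $N=N_{p'}\times A$. Hence, for $x,y\in A$, we have $\Cen_G(mx)=\Cen_G(m)\cap\Cen_G(x)$, and $mx$ is conjugate to $my$ if and only if $y\in x^{H_m}$. Define
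\[
f_m(x)=\frac{\pa{u}{mx}}{|x^{H_m}|}=\frac{|\Cen_G(mx)|\,\pa{u}{mx}}{|\Cen_G(m)|}\qquad(x\in A).
\]
The first expression shows that $f_m$ satisfies (I) for $H_m$, with $f_m(x^{H_m})=\pa{u}{mx}$. The group $N_{q'}$ is abelian, and its quotient by any subgroup of order $p$ is cyclic. So the second expression and Proposition~\ref{Facts}(3) give (II).

Since $A$ is a disjoint union of orbits, and also a disjoint union of lines, each $f_m(A)$ is a non-negative integer. If $m$ runs through any set of representatives of the $G$-conjugacy classes in $N_{p'}$, then $\sum_m f_m(A)$ is the sum of the partial augmentations of $u$ over the classes contained in $N$. This is $1$ by Proposition~\ref{Facts}(1). Thus every $f_m$ satisfies (III).

By Proposition~\ref{Facts}(1) and (2), some $f_m$ takes a negative value. As $f_m(A)\ge0$, it takes a positive value too, so its support has at least two elements. The elements of the support are conjugate in $G$ by Proposition~\ref{Facts}(1). Hence none of them is the identity, and this $f_m$ satisfies (IV).
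\end{proof}

\section{Application of the reduction to small primes}\label{SecSmall}

We now write $A=\F_p^2$ additively. Each point $x$ lies on $p+1$ lines, and every other point lies on exactly one of these. So every function $w\colon A\to\Q$ satisfies
\begin{equation}\label{Pencil}
\sum_{L\ni x}w(L)=p\,w(x)+w(A).
\end{equation}
Multiplying by $w(x)$ and summing over $x$ gives
\begin{equation}\label{Squares}
\sum_{L}w(L)^2=p\sum_{x\in A}w(x)^2+w(A)^2,
\end{equation}
where $L$ runs through all lines.

\begin{lemma}\label{NegativeOrbit}
Let $p$ be any prime, $f$ an $H$-admissible function on $A$, and $X$ an $H$-orbit with $f(X)<0$. Let $k$ be the number of lines through $0$ which meet $X$, and let $S=\{c\in\F_p^\times: cX=X\}$. Then
\begin{enumerate}[\rm(1)]
\item $f(A)=1$, $|X|>p$ and $p\nmid|X|$;
\item $|X|=k|S|$ and $S\ne\F_p^\times$;
\item $S\neq\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
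By (IV) we have $0\notin X$, and by (I) we have $f(x)\le-1/|X|$ for $x\in X$.

(1) Applying (II) and \eqref{Pencil} at a point of $X$ gives $f(A)\ge p/|X|$. As $f(A)$ is an integer and is at most $1$, we get $f(A)=1$ and $|X|\ge p$. Suppose that $p$ divides $|X|$. Then $H$ has an element of order $p$, which in a suitable basis is $(a,b)\mapsto(a+b,b)$. Only $p-1$ non-zero points have $b=0$, so $X$ contains a point with $b\neq0$. It then contains the whole line $\F_p\times\{b\}$, contrary to (II).

(2) Scalars commute with $H$ and so permute its orbits. Therefore $X\cap\F_px=Sx$ for each $x\in X$, which gives $|X|=k|S|$. If $S=\F_p^\times$ then $f(\F_px)=(p-1)f(x)<0$, again contrary to (II).

(3) Suppose that $S=\{1\}$. Then $p$ is odd by (2), and $p<|X|=k\le p+1$. Thus $X$ meets every line through $0$, and $|X|=p+1$ is even. It follows that $H$ contains an element $h$ of order $2$. This element acts as $-1$ on some line through $0$. If $x$ is a point of $X$ on that line, then $-x=x^h\in X$. Hence $-1\in S$, a contradiction.
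\end{proof}

\begin{proposition}\label{Positive}
If $p\le5$ and $H\le\GL(2,p)$, then every $H$-admissible function on $\F_p^2$ is non-negative.
\end{proposition}

\begin{proof}
Suppose not, and let $f$, $X$, $k$ and $S$ be as in Lemma~\ref{NegativeOrbit}. Since $S$ is a non-trivial proper subgroup of $\F_p^\times$, we have $p=5$ and $S=\{\pm1\}$. So $|X|=2k$, with $k\le6$ and $k\ne5$.

Write $2X=\{2x:x\in X\}$. The disjoint union $Y=X\cup2X$ consists of the $4k$ non-zero points on $k$ lines through $0$. Hence $f(Y)\ge0$, and the integer $\delta=f(2X)-f(X)$ satisfies
\begin{equation}\label{Lower}
\delta=f(Y)-2f(X)\ge f(Y)+2\ge2.
\end{equation}

To bound $\delta$ from above, set
\[
w(x)=f(2x)+f(-2x)-f(x)-f(-x)\qquad(x\in A).
\]
Then $w(A)=0$, and $w$ takes the value $\delta/k$ on $X$ and $-\delta/k$ on $2X$. Let $D$ be one of the six lines through $0$. Clearly $w(D)=0$. If $L$ is one of the other four cosets of $D$, then the lines $D,L,-L,2L,-2L$ partition $A$, so (II) gives
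\[
|w(L)|\le f(2L)+f(-2L)+f(L)+f(-L)=1-f(D)\le1.
\]
By (IV), the six numbers $f(D)$ add up to $f(A)=1$. Using \eqref{Squares} we obtain
\begin{equation}\label{Upper}
\begin{aligned}
\frac{20\,\delta^2}{k}=5\sum_{x\in Y}w(x)^2&\le5\sum_{x\in A}w(x)^2=\sum_Lw(L)^2\\
&\le\sum_L|w(L)|\le4\sum_D\bigl(1-f(D)\bigr)=20.
\end{aligned}
\end{equation}
Thus $\delta^2\le k\le6$. Together with \eqref{Lower} this forces $\delta=2$, $f(Y)=0$ and $k\ge4$. As $f(A\setminus\{0\})=1$, we have $Y\ne A\setminus\{0\}$, that is, $k\neq6$. Since also $k\ne5$, we conclude that $k=4$.

Equality therefore holds throughout \eqref{Upper}. So $w$ vanishes outside $Y$, and every line $L$ satisfies $w(L)^2=|w(L)|$, whence $w(L)\in\Z$. Now take $L$ parallel to, and different from, one of the four lines through $0$ which meet $Y$. It meets each of the other three in one non-zero point, so $|L\cap Y|=3$. Then $w(L)$ is a sum of three terms $\pm\frac12$ and is not an integer. This contradiction completes the proof.
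\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $N_p\cong C_p\times C_p$, with $p\le 5$, and $N_q$ be the two non-cyclic Sylow subgroups of $N$. By Lemma~\ref{Reduction}, a counterexample would give an admissible function on $N_p$ with a negative value. Proposition~\ref{Positive} says that there is none.
\end{proof}

\begin{remark}
The only use of $p\le5$ is to pass from $\{1\}\ne S\ne\F_p^\times$ to $p=5$ and $S=\{\pm1\}$. The bound cannot be raised to $7$. Proposition~\ref{Positive} fails for $p=7$ by \cite[Example~3.4]{MRAlg}, and the conclusion of Theorem~\ref{Main} fails for the group of \cite[Theorem~A]{EM}, in which $N\cong C_7^2\times C_{19}^2$.
\end{remark}

\end{document}
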